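\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{\sc Real-analytic conservative systems possessing integrals of arbitrary degree in momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent
On a closed orientable surface of genus greater than one, a conservative system has no nontrivial integral polynomial in momenta \cite{Koz,Kol}. On $S^2$, integrals of degree three and four do occur. They appear in the cases of Goryachev--Chaplygin and Kovalevskaya \cite{BKF}, and in the families of Selivanova \cite{Sel}, Hadeler and Selivanova \cite{HS}, and Dullin and Matveev \cite{DM}. Here a conservative system has energy $H=K+V$ with positive definite kinetic energy $K$. A polynomial integral is \emph{nontrivial} if it is not a polynomial in $H$. We call the smallest degree of a nontrivial integral the \emph{least degree} of the system.

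The question behind these works is which least degrees are possible. For geodesic flows there is no restriction, even on $S^2$, by the results of Kiyohara \cite{Kiy} and Matveev \cite{Mat}. A nonconstant potential changes the nature of the problem. The equations for an integral of degree $n$, even or odd in momenta, outnumber its coefficients by $\lceil n/2\rceil+1$. Only two functions, the conformal factor and the potential, are at our disposal. So the system is overdetermined for $n\ge3$, and more so as $n$ grows.

Many local solutions of degree $3$ and $4$ are known \cite{Hie,Yeh}, and a few of degree $6$, among them the $G_2$ Toda lattice and one of the Holt potentials \cite{Bog,Hie,PT}. Integrals of arbitrarily high degree are familiar from superintegrable systems \cite{TTW,Val,GS}, but these systems also have a linear or quadratic integral. Further examples of higher degree have indefinite kinetic energy \cite{MPT}. To our knowledge, no real-analytic conservative system with two degrees of freedom and nonconstant potential was known to have least degree $5$, or least degree greater than $6$, even locally.

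The aim of this paper is to show that all the missing degrees occur. The examples are given by elementary formulas, their metrics are complete and real-analytic on $\R^2$, and their potentials are bounded. The degree cannot be lowered on any open set, however small. We do not obtain systems on a closed surface. In particular, we do not solve the problem of finding a system of least degree $5$ with nonconstant potential on $S^2$, posed in \cite[\S3.1.1]{BMMT}. Our result shows that this problem has no local obstruction in the analytic category.

The paper is organized as follows. We consider the energy
\begin{equation}\label{H2}
H=p_x^2+\left(\frac{y^2}{s^2\cosh^2x}+w(x)\right)p_y^2+2\tanh x,\qquad s>0.
\end{equation}
In Section 2 we solve a linear system of ordinary differential equations for $w$. It guarantees an integral of the form $p_y^sQ$ with $Q$ quadratic in momenta. In Section 3 we expand an arbitrary polynomial integral along the invariant hypersurface $p_y=0$. In Section 4 we determine all polynomial integrals and show that $s=n-2$ gives least degree $n$ for every $n\ge3$ other than the already known $n=6$. For example, with $\tau=\tanh x$, the system
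$$
H=p_x^2+(1+\tau)\left(\tfrac19(1-\tau)y^2+(1-\tau)^{-2/3}\right)p_y^2+2\tau
$$
has the integral of degree five
$$
F=p_y^3\left(1-\tfrac13\,y\,p_xp_y-\tfrac19\,\tau y^2p_y^2+\tfrac12(1-\tau)^{-2/3}p_y^2\right)
$$
and no nontrivial integral of smaller degree. The same method gives systems with gyroscopic forces on the hyperbolic plane of every least degree $n\ge5$.

Products of powers of Darboux polynomials have been used as integrals before, see \cite{MP,AHT}, and Kiyohara's integrals \cite{Kiy} are products of powers of linear factors. The origin of our family is explained in the comment at the end.

\section{Existence of the integrals}

\noindent
In this section the construction of an integral is reduced to a linear system, which we then solve. Fix $s>0$ and $k\in\{1,2\}$. We write
$$
m=\frac ks,\qquad p=p_x,\qquad q=p_y,\qquad \tau=\tanh x,\qquad \sigma=1-\tau^2,\qquad J=\frac{yq}{s}.
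$$
A prime on a function of $x$ denotes $d/dx$, so $\tau'=\sigma$ and $\sigma'=-2\tau\sigma$. For two functions $v(x)$, $w(x)$ put
\begin{equation}\label{HQ}
H=p^2+\sigma J^2+wq^k+2\tau,\qquad Q=1-pJ-\tau J^2+vq^k .
\end{equation}
For $k=2$ this is the energy (\ref{H2}). The case $k=1$ is needed only for Theorem \ref{gyro}. A dot denotes the derivative along the Hamiltonian flow of $H$.

\begin{theo}\label{ex}
The identities
\begin{equation}\label{darb}
\dot q=-\frac2s\,\sigma J\,q,\qquad \dot Q=2\sigma J\,Q
\end{equation}
hold if and only if
\begin{equation}\label{ode}
2v'=mw,\qquad w'=2m\tau w+2(m+1)\sigma v .
\end{equation}
The general solution of (\ref{ode}) is
\begin{equation}\label{sol}
v=\frac{\alpha}{2(1-\tau)^{m}}-\frac{\beta}{2(1+\tau)^{m}},\qquad
w=\frac{\alpha(1+\tau)}{(1-\tau)^{m}}+\frac{\beta(1-\tau)}{(1+\tau)^{m}} .
\end{equation}
\end{theo}

\noindent
{\em Proof.} Hamilton's equations are
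$$
\dot x=2p,\qquad \dot p=2\tau\sigma J^2-w'q^k-2\sigma,\qquad
\dot y=\frac2s\,\sigma Jy+kwq^{k-1},\qquad \dot q=-\frac2s\,\sigma Jq .
$$
The last of them is the first identity in (\ref{darb}). They also give
\begin{equation}\label{Jdot}
\dot\tau=2\sigma p,\qquad \dot J=mwq^k,\qquad (q^k)\dot{}=-2m\sigma Jq^k .
\end{equation}
Hence
\begin{align*}
\dot Q={}&-J\left(2\tau\sigma J^2-w'q^k-2\sigma\right)-mwpq^k-2\sigma pJ^2\\
&-2m\tau wJq^k+2v'pq^k-2m\sigma vJq^k ,
\end{align*}
and therefore
$$
\dot Q-2\sigma JQ=(2v'-mw)\,pq^k+\left(w'-2m\tau w-2(m+1)\sigma v\right)Jq^k .
$$
This proves the equivalence.

Let $v=\frac12(1-\tau)^{-m}$ and $w=2(1+\tau)v$. Then $v'=m(1+\tau)v=\frac m2w$. Using $(1-\tau)w=2\sigma v$, we get
$$
w'=2\sigma v+m(1+\tau)w=2m\tau w+2(m+1)\sigma v .
$$
So this pair solves (\ref{ode}). The system is invariant under $(v(x),w(x))\mapsto(-v(-x),w(-x))$, which yields the second, linearly independent, solution in (\ref{sol}). \hfill$\Box$

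\medbreak
From now on $v$ and $w$ are given by (\ref{sol}) with $\alpha=1$ and $\beta\ge0$. Both functions are real-analytic on $\R$, and $w>0$, $v'>0$. Since $Q=1$ for $q=0$, the function
\begin{equation}\label{Phi}
\Phi=q\,Q^{1/s}
\end{equation}
is real-analytic near the hypersurface $q=0$. By (\ref{darb}) it is an integral. If $s=\mu/\nu$ with coprime positive integers $\mu$ and $\nu$, then
\begin{equation}\label{F}
F=\Phi^\mu=q^\mu Q^\nu
\end{equation}
is an integral on the whole phase space, polynomial in momenta of degree $\mu+2\nu$.

\section{Asymptotic behaviour along the hypersurface $p_y=0$}

\noindent
In this section we show that every polynomial integral can be expanded in powers of $\Phi$, with coefficients depending only on $H$. We assume that
\begin{equation}\label{nonres}
m+\tfrac12\notin\Z .
\end{equation}

On $q=0$ the variables $x$, $p$ move with the energy $h=p^2+2\tau$. For $0<h<2$, and more generally whenever $|h|<2$, a trajectory moving to the right is reflected by the potential and returns. The turning point goes to $x=+\infty$ as $h\to2$. The obstruction to further integrals is the following integral over such an excursion. Put
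$$
z(\tau)=\frac w\sigma=(1-\tau)^{-m-1}+\beta(1+\tau)^{-m-1}.
$$
Fix $x_0\in\R$, let $\tau_0=\tanh x_0$ and $p_*=\sqrt{2(1-\tau_0)}$, and define
\begin{equation}\label{I}
I(p)=\int_{-p}^{p}z\Bigl(\tau_0+\frac{p^2-\xi^2}{2}\Bigr)\,d\xi,\qquad |p|<p_* .
\end{equation}

\begin{lem}\label{irr}
Neither $I$ nor $dI/dp$ coincides with a rational function of $p$ near $p=0$.
\end{lem}

\noindent
{\em Proof.} The substitution $\xi=pu$ shows that $I$ is real-analytic on $(-p_*,p_*)$. Let $p\to p_*-0$ and put $\varepsilon=(p_*^2-p^2)/2$. The term with $\beta$ stays bounded, because the argument of $z$ is at least $\tau_0>-1$. The other term equals
$$
\int_{-p}^p\Bigl(\varepsilon+\frac{\xi^2}2\Bigr)^{-m-1}d\xi
=\varepsilon^{-m-1/2}\int_{|u|<p/\sqrt\varepsilon}\Bigl(1+\frac{u^2}2\Bigr)^{-m-1}du .
$$
The last integral converges to a positive limit, so
\begin{equation}\label{as}
I(p)\sim C\,(p_*-p)^{-m-1/2},\qquad C>0 .
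\end{equation}
If $dI/dp$ were rational near $0$, it would be rational on all of $(-p_*,p_*)$ by analyticity. As $p\to p_*$, the function $I$ would then be bounded, or asymptotic to a multiple of $\log(p_*-p)$, or asymptotic to a multiple of an integer power of $p_*-p$. Each case contradicts (\ref{as}) and (\ref{nonres}). Hence $dI/dp$ is not rational, and neither is $I$. \hfill$\Box$

\medbreak
Let $R\subset\R^2$ be an open rectangle with sides parallel to the axes. A \emph{formal integral} over $R$ is a formal series
$$
G=\sum_{j\ge0}g_j(x,y,p)\,q^j
$$
whose termwise Poisson bracket with $H$ vanishes. Here each $g_j$ is a polynomial in $p$ with smooth coefficients on $R$. Formal integrals form an algebra, which contains all polynomial integrals. It also contains $\Phi$: since $Q-1$ is divisible by $q$, the binomial series gives $\Phi=q+O(q^2)$, with coefficients that are polynomial in $p$ and real-analytic on all of $\R^2$.

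\begin{theo}\label{formal}
Under assumption (\ref{nonres}), every formal integral over $R$ has the form
\begin{equation}\label{exp}
G=\sum_{j\ge0}f_j(H)\,\Phi^j ,
\end{equation}
where the $f_j$ are polynomials with constant coefficients.
\end{theo}

\noindent
{\em Proof.} Let $G=g_jq^j+g_{j+1}q^{j+1}+\dots$ be a formal integral. It suffices to prove that $g_j=f_j(h)$ for a polynomial $f_j$. Indeed, $G-f_j(H)\Phi^j$ is then a formal integral divisible by $q^{j+1}$, and (\ref{exp}) follows by induction.

We use the vector field
$$
L=2p\,\partial_x-2\sigma\,\partial_p
$$
of the energy $h$, and two facts about it.

First, \emph{if $g$ is polynomial in $p$ and $Lg=0$, then $g=f(y,h)$ with $f$ polynomial in $h$.} To see this, use $p^2=h-2\tau$ to write $g=A(x,y,h)+pB(x,y,h)$ with $A$, $B$ polynomial in $h$. Then
$$
Lg=2pA_x+2\left((h-2\tau)B_x-\sigma B\right).
$$
The parts odd and even in $p$ vanish separately. So $A_x=0$, and
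$$
\partial_x\left((h-2\tau)B^2\right)=2B\left((h-2\tau)B_x-\sigma B\right)=0 .
$$
For fixed $y$, the polynomial $(h-2\tau)B^2$ in $h$ therefore does not depend on $x$. It vanishes at $h=2\tanh x$ for all $x$ in an interval, so $B=0$.

Second, let $(x_0,y)\in R$ and let $|p|$ be small. For $\xi$ between $-p$ and $p$ define $x(\xi)$ by
\begin{equation}\label{curve}
\tanh x(\xi)=\tau_0+\frac{p^2-\xi^2}{2} .
\end{equation}
The curve $\xi\mapsto(x(\xi),\xi)$ joins $(x_0,-p)$ to $(x_0,p)$, and $(x(\xi),y)$ stays in $R$. Along this curve $h=p^2+2\tau_0$ and $d/d\xi=-L/(2\sigma)$.

\medbreak\noindent
{\em The case $k=2$.} Here $H=h+Wq^2$ with $W=\sigma\,(y^2/s^2+z)$, and
$$
\dot G=LG+2Wq\,G_y-W_yq^2G_q-W_xq^2G_p .
$$
The coefficients of $q^j$ and $q^{j+1}$ give
$$
Lg_j=0,\qquad Lg_{j+1}+2W\partial_yg_j-jW_y\,g_j=0 .
$$
By the first fact, $g_j=f(y,h)$. Along the curve (\ref{curve}), the second equation becomes
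$$
\frac{dg_{j+1}}{d\xi}=\Bigl(\frac{y^2}{s^2}+z\Bigr)f_y-\frac{jy}{s^2}\,f ,
$$
where $f$ and $f_y$ are evaluated at $(y,p^2+2\tau_0)$ and do not depend on $\xi$. Integration from $-p$ to $p$ gives
$$
g_{j+1}(x_0,y,p)-g_{j+1}(x_0,y,-p)=\frac{2p}{s^2}\left(y^2f_y-jyf\right)+f_y\,I(p).
$$
For fixed $y$, everything here except $I(p)$ is a polynomial in $p$. By Lemma \ref{irr}, $f_y$ must vanish identically. Thus $g_j=f_j(h)$.

\medbreak\noindent
{\em The case $k=1$.} Now $H=h+wq+O(q^2)$, and the coefficient of $q^j$ in $\dot G$ gives
$$
Lg_j+w\,\partial_yg_j=0 .
$$
So $g_j$ is constant along the curve (\ref{curve}) supplemented by $dy/d\xi=-z/2$. Writing $g_j(x_0,y,p)=g(y,p)=\sum_{i=0}^Na_i(y)p^i$, we obtain for small $p$
\begin{equation}\label{fe}
g(y,p)=g\left(y+\tfrac12I(p),\,-p\right).
\end{equation}
Let $M_{li}(\lambda)$ be the coefficient of $p^l$ in the Taylor series of $p^i-(-p)^ie^{\lambda I(p)/2}$. It is a polynomial in $\lambda$, since $I(0)=0$. Taking Taylor coefficients of (\ref{fe}) at $p=0$, we get ordinary differential equations with constant coefficients:
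$$
\sum_{i=0}^NM_{li}(\partial_y)\,a_i=0,\qquad l=0,1,2,\dots
$$

For each complex $\lambda\ne0$ the matrix $(M_{li}(\lambda))$ has rank $N+1$. Otherwise there would be a nonzero polynomial $A$ with $e^{\lambda I(p)/2}=A(p)/A(-p)$, and $dI/dp$ would be rational. Hence the minors of order $N+1$ have no common zero except possibly $\lambda=0$, and the ideal they generate contains a power of $\lambda$. By Cramer's rule, each of these minors, evaluated at $\partial_y$, annihilates every $a_i$. So $g$ is a polynomial in $y$.

Suppose that its degree in $y$ is $d\ge1$. Then $\partial_y^{d-1}g=yB_1(p)+B_0(p)$ with $B_1\ne0$, and this function also satisfies (\ref{fe}):
$$
yB_1(p)+B_0(p)=\left(y+\tfrac12I(p)\right)B_1(-p)+B_0(-p).
$$
This makes $I$ rational, contrary to Lemma \ref{irr}. As $x_0$ was arbitrary, $\partial_yg_j=0$. Then $Lg_j=0$, and the first fact gives $g_j=f_j(h)$. \hfill$\Box$

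\section{Complete conservative systems on $\R^2$}

\noindent
We can now determine all polynomial integrals of our systems. A polynomial integral \emph{over} an open set $\Omega$ is an integral that is polynomial in momenta, with coefficients that are only required to be smooth functions on $\Omega$.

\begin{theo}\label{main}
Let $s>0$ be such that $4/s$ is not an odd integer, and let $\beta\ge0$. Consider the conservative system on $\R^2$ with energy (\ref{H2}), where
$$
w=(1+\tanh x)(1-\tanh x)^{-2/s}+\beta\,(1-\tanh x)(1+\tanh x)^{-2/s}.
$$

\smallskip\noindent
{\rm(a)} Its metric is real-analytic and complete. Its potential is real-analytic, bounded and without critical points. Its flow is complete.

\smallskip\noindent
{\rm(b)} Let $s=\mu/\nu$ with coprime positive integers $\mu$, $\nu$. Then (\ref{F}) is an integral of degree $n=\mu+2\nu$, independent of $H$. Every polynomial integral over a connected open set is a polynomial in $H$ and $F$. Every nontrivial one has degree at least $n$.

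\smallskip\noindent
{\rm(c)} If $s$ is irrational, there is no nontrivial polynomial integral over any connected open set.

\smallskip\noindent
In particular, for every $n\ge3$ with $n\ne6$, the system with $s=n-2$ has least degree $n$, on $\R^2$ and on each of its connected open subsets.
\end{theo}

\noindent
{\em Proof.} (a) The metric is $dx^2+dy^2/W$, where $W=\sigma y^2/s^2+w$ is positive and real-analytic. A curve of finite length stays in a strip $|x|\le{\rm const}$. In this strip $W\le C(1+y^2)$ for some $C$, so $\operatorname{arsinh}y$ is bounded along the curve as well. Hence the metric is complete. The potential $2\tanh x$ is bounded, so the speed is bounded on each energy level, and the flow is complete.

\medbreak
We prove (b) and (c) together. The argument uses only (\ref{nonres}), which for $k=2$ is the assumption on $s$. We write it for both values of $k$.

Let $G$ be a polynomial integral of degree $N$ over a rectangle $R$. By Theorem \ref{formal} it has an expansion (\ref{exp}). We must show that this expansion is finite and contains only those $j$ for which $j/s$ is an integer.

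The right hand side of (\ref{exp}) makes sense over all of $\R^2$. Its coefficient of $p^iq^l$ involves only the terms with $j\le l$, and so is a real-analytic function on $\R^2$. For $i+l>N$ this coefficient vanishes on $R$, hence everywhere. We may therefore put $y=0$, whether or not this line meets $R$. There
$$
H=p^2+wq^k+2\tau,\qquad \Phi=q\,(1+vq^k)^{1/s},
$$
and the right hand side of (\ref{exp}) is a polynomial in $p$, $q$ of degree at most $N$, even in $p$. Substitute $p^2=E-wq^k-2\tau$ with a new variable $E$. Since $k\le2$, we find that the formal series
\begin{equation}\label{key}
\sum_{j\ge0}f_j(E)\,q^j\,(1+vq^k)^{j/s}
\end{equation}
is a polynomial in $q$ of degree at most $N$.

So far this is known for the values $v=v(x)$, $x\in\R$. They fill an interval, because $v'>0$. But the coefficient of $q^l$ in (\ref{key}) is a polynomial in $E$ and $v$. Hence for $l>N$ it vanishes for \emph{all} real $v$.

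Taking $v=0$, we get $f_j=0$ for $j>N$. Now take $v=-1$. The terms of (\ref{key}) with $j/s\in\Z$ are polynomials in $q$. Hence the finite sum
$$
\sum_{j\le N,\ j/s\notin\Z}f_j(E)\,q^j\,(1-q^k)^{j/s},\qquad |q|<1,
$$
is also a polynomial in $q$. Suppose that some $f_j$ in this sum is nonzero. Take the smallest such $j$, and a value of $E$ with $f_j(E)\ne0$. As $q\to1-0$, the sum is asymptotic to a nonzero multiple of $(1-q)^{j/s}$. This is impossible for a polynomial, since $j/s\notin\Z$. Thus $f_j=0$ unless $j/s$ is an integer.

If $s$ is irrational, only $j=0$ remains, and $G=f_0(H)$. If $s=\mu/\nu$, only the multiples $j=\mu l$ remain, and
\begin{equation}\label{fin}
G=\sum_l f_{\mu l}(H)\,F^l
\end{equation}
is a polynomial in $H$ and $F$.

It remains to compare degrees. Fix a point with $y\ne0$, and let $K$ and $F_n$ be the homogeneous parts of $H$ and $F$ of highest degree at this point. The form $K$ is not divisible by $q$. The form $F_n$ is nonzero and divisible by $q$. So the forms $K^iF_n^l$ of a given total degree are divisible by different exact powers of $q$, and are linearly independent. Consequently there is no cancellation of leading terms in (\ref{fin}):
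$$
\deg G=\max\{\,2\deg f_{\mu l}+ln\;:\;f_{\mu l}\ne0\,\}.
$$
Thus $\deg G\ge n$ unless $G$ is a polynomial in $H$.

The same formula shows that $H$ and $F$ are algebraically independent on the fibre over any point with $y\ne0$. So they are functionally independent, and the representation (\ref{fin}) is unique. The representations over two overlapping rectangles therefore agree, and the statements pass from rectangles to connected open sets. The same applies to $G=f_0(H)$ in case (c).

Finally, let $s=n-2$ be a positive integer. Then $4/s$ is an odd integer only for $s=4$, that is, for $n=6$. \hfill$\Box$

\medbreak
For $k=1$ we obtain systems with gyroscopic forces on a surface of constant curvature.

\begin{theo}\label{gyro}
For every $n\ge3$ with $n\ne4$ there are a real-analytic magnetic field and a real-analytic potential on the hyperbolic plane with the following properties. The motion of a charged particle has an integral $F$ of degree $n$ in momenta, valid on all energy levels. Every polynomial integral over a connected open set is a polynomial in $H$ and $F$. Every nontrivial one has degree at least $n$.
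\end{theo}

\noindent
{\em Proof.} Take $k=1$ and $s=n-2$, and consider the energy (\ref{HQ}) over the half-plane $y>0$. It can be written as
$$
H=p_x^2+\frac{\sigma y^2}{s^2}\Bigl(p_y+\frac{s^2z}{2y^2}\Bigr)^2+2\tau-\frac{s^2\sigma z^2}{4y^2}.
$$
In the coordinates $x$ and $r=s\log y$ the metric is $dx^2+\cosh^2\!x\,dr^2$ on $\R^2$. This is the whole hyperbolic plane. The magnetic field is the differential of the form $s^2z\,dy/(2y^2)$, which is not closed because $z$ is not constant. Since $m=1/s$, assumption (\ref{nonres}) holds for every positive integer $s\ne2$. By Theorem \ref{ex}, $F=q^sQ$ is an integral of degree $n$. The remaining statements are those of Theorem \ref{main}(b), whose proof covers $k=1$. \hfill$\Box$

\medbreak\noindent
Unlike the flows in Theorem \ref{main}, these flows are not complete: on $q=0$ we have $\dot y=w>0$, so some trajectories reach $y=0$ in finite negative time.

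\medbreak\noindent
{\bf Comment.} On the region $p_y>0$, the functions $\varphi=s\log p_y$ and $p_\varphi=-yp_y/s$ are canonically conjugate. In these variables
\begin{align*}
H&=p_x^2+\frac{p_\varphi^2}{\cosh^2x}+2\tanh x+w(x)\,e^{m\varphi},\\
p_y^sQ&=e^{\varphi}\left(1+p_xp_\varphi-p_\varphi^2\tanh x+v(x)\,e^{m\varphi}\right).
\end{align*}
This is a perturbation of a Kepler-type system on the hyperbolic plane, with a quadratic integral. The change of variables is not a point transformation. It turns the ratio $m$ of two exponents, which is arbitrary, into the degree of the integral. An exchange of a coordinate with a momentum also underlies the duality between the H\'enon--Heiles and Holt systems \cite{HGDR}, where the degrees involved are at most six.

For $k=2$, formula (\ref{Jdot}) shows that $yp_y$ is strictly increasing along every trajectory with $p_y\ne0$. So these trajectories are not recurrent, and the construction as it stands cannot produce a system on a closed surface. We do not know whether a real-analytic conservative system on $S^2$ with nonconstant potential can have least degree greater than four.

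\end{document}
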